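\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\OG}{{\rm OG}}
\newcommand{\IG}{{\rm IG}}
\newcommand{\Sym}{{\rm Sym}}

\title[Compactifications by homogeneous spaces]{Uniqueness and moduli of
compactifications of $\C^n$ by a rational homogeneous space}
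\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational homogeneous spaces that compactify $\C^n$ in only
one way, with no equivariance assumed. They are those of Picard number 1
other than $F_4/P_2$ and the orthogonal Grassmannians $\OG(\ell-1,2\ell+1)$,
$\ell\geq 3$. Outside these exceptions, every acyclic complement of a
hypersurface is a big Bruhat cell. The variety $\OG(2,7)$ compactifies $\C^7$
in exactly two ways, and the compactifications by $\OG(\ell-1,2\ell+1)$ depend
on at least $2^{\ell-1}-1-\ell(2\ell+1)$ moduli. Thus, in Hirzebruch's problem
on compactifications of $\C^n$ with second Betti number 1, the number of
moduli is not bounded by any polynomial in $n$.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are complex, and homology has integer coefficients. A space is
{\em acyclic} if it has the homology of a point. Simple roots are numbered as
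in Bourbaki, and $\OG(k,N)$, $\IG(k,N)$ denote the varieties of isotropic
$k$-planes in an orthogonal, respectively symplectic, space of dimension $N$.

\begin{definition}
Let $X$ be a compact complex manifold of dimension $n$. A {\em C-structure}
(for `compactification structure') on $X$ is an open subset $U\subset X$,
biholomorphic to $\C^n$, whose complement is an analytic subset. Two
C-structures on $X$ are {\em isomorphic} if an automorphism of $X$ carries
one onto the other.
\end{definition}

Problem 27 of Hirzebruch's list \cite{Hi} asks for all pairs $(X,U)$ with
$b_2(X)=1$. One has to decide which manifolds occur and how many C-structures
each of them carries. For projective $X$ this has been done when $n\leq 3$
(see \cite{Fu}). In arbitrary dimension, Li and Zhou \cite{LZ} proved that
$X=\BP^n$ when $X$ is K\"ahler and $X\setminus U$ is smooth.

The question of uniqueness is better understood in the presence of a group.
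Hassett and Tschinkel \cite{HT} found that $\BP^n$ admits infinitely many
inequivalent actions of the vector group $\C^n$ with an open orbit when
$n\geq 6$. Fu and Hwang \cite{FH} proved that any other Fano manifold of
Picard number 1 with smooth variety of minimal rational tangents admits at
most one. Cheong \cite{Ch} treated actions of the unipotent radical of $P$ on
$G/P$. On a rational homogeneous space $X$, the open orbit of any such action
is a {\em big cell}, that is, the open orbit of a Borel subgroup of
${\rm Aut}^0(X)$. So these results leave open whether $X$ has other
C-structures.

We answer this question for all rational homogeneous spaces. The uniqueness
statement needs only a homological hypothesis.

\begin{theorem}\label{t.unique}
Let $X$ be a rational homogeneous space of Picard number 1, different from
$F_4/P_2$ and from $\OG(\ell-1,2\ell+1)$, $\ell\geq 3$. If $D\subset X$ is a
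hypersurface such that $X\setminus D$ is acyclic, then $X\setminus D$ is a
big cell. In particular, all C-structures on $X$ are isomorphic.
\end{theorem}

The excluded varieties behave very differently.

\begin{theorem}\label{t.moduli}
\begin{itemize}
\item[(i)] Each of $F_4/P_2$ and $\OG(\ell-1,2\ell+1)$, $\ell\geq3$, has a
Zariski open subset which is biregular to affine space and is not a big cell.
\item[(ii)] $\OG(2,7)$ has exactly two C-structures up to isomorphism.
\item[(iii)] $\OG(\ell-1,2\ell+1)$ has an algebraic family of distinct
C-structures parametrized by $\C^{2^{\ell-1}-1}$, in which every isomorphism
class has dimension at most $\ell(2\ell+1)$. In particular, there are
uncountably many isomorphism classes when $\ell\geq 9$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c}
A rational homogeneous space of positive dimension has a unique C-structure
up to isomorphism if and only if it has Picard number 1 and is neither
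$F_4/P_2$ nor $\OG(\ell-1,2\ell+1)$ with $\ell\geq3$.
\end{corollary}

The dimension of $\OG(\ell-1,2\ell+1)$ is $n=(\ell-1)(\ell+4)/2$. Hence the
number of moduli in Hirzebruch's problem is not polynomially bounded in $n$,
even if one varies only the boundary divisor in a fixed manifold. The first
exception $\OG(2,7)$ is also the homogeneous space for which Pasquier and
Perrin \cite{PP} found a smooth non-homogeneous degeneration.

To prove Theorem \ref{t.unique}, we restrict $D$ to small homogeneous
subvarieties $Y\subset X$, mostly quadrics. Unless $D\cap Y$ is very special,
$Y\setminus D$ contains a cycle which cannot bound in $X\setminus D$. This
gives algebraic equations for $D$, which we solve by computing a tangent space
with the help of Kostant's theorem. The idea of recognizing highest weight
vectors on small subvarieties is not new. For Grassmannians, the algebraic
step of our argument is a theorem of Kasman, Pedings, Reiszl and Shiota
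\cite{KPRS}. Seynnaeve and Tairi \cite{ST} proved an analogue for maximal
orthogonal Grassmannians, and related conditions on hyperplanes of dual polar
spaces are studied in \cite{CDP}. The examples in Theorem \ref{t.moduli} come
from functions without horizontal critical points on a free 2-step nilpotent
group.

We do not classify all C-structures on $F_4/P_2$, or on
$\OG(\ell-1,2\ell+1)$ for $\ell\geq4$. In the latter case, it would be
interesting to know whether they all arise from such functions.

\section{Proof of Theorem \ref{t.unique}}

Write $X=G/P$, where $G$ is simple and simply connected and $P$ is the maximal
parabolic subgroup attached to a simple root $\alpha$. We choose $G$ so that
$G\to{\rm Aut}^0(X)$ is surjective. By \cite{De}, this only discards the
presentations $(C_\ell,\alpha_1)$, $(B_\ell,\alpha_\ell)$ and
$(G_2,\alpha_1)$. Let $\lambda$ be the fundamental weight of $\alpha$, let $V$
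be the irreducible module of highest weight $\lambda$, and let $v\in V$ be a
highest weight vector. Then $X\subset\BP V$. Set $\widehat X=G\cdot v$, a
$\C^*$-bundle over $X$, and $\Gamma=V^*$. For $0\neq h\in\Gamma$ put
$$U_h=\{x\in X: h(x)\neq0\}\ \cong\ \{x\in\widehat X: h(x)=1\}.$$
Let $h_0\in\Gamma$ be the lowest weight vector with $h_0(v)=1$. We call the
elements of $G\cdot h_0$ {\em extremal} and write $\sE=G\cdot h_0\cup\{0\}$,
a closed cone. The big cells are the sets $U_h$ with $h$ extremal.

If $D$ is a hypersurface with acyclic complement, then
$H^2(X,X\setminus D)\to H^2(X)$ is bijective, so the components of $D$ form a
basis of ${\rm Pic}(X)$. Thus $X\setminus D=U_h$ for some $h$, and our task is
to prove
\begin{equation}\label{e.goal}
U_h \mbox{ is acyclic}\quad\Longrightarrow\quad h\mbox{ is extremal}.
\end{equation}

A connected subdiagram of the Dynkin diagram containing $\alpha$ determines a
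simple subgroup $G_Y\subset G$ and a {\em subdiagram variety}
$Y=G_Y\cdot[v]$. We mark the objects attached to $(G_Y,\alpha)$ with the
letter $Y$. Since $Y$ is a closed union of Bruhat cells,
$H_*(Y)\to H_*(X)$ is injective.

We say that $h$ is {\em essential} if $H_i(U_h)\to H_i(\widehat X)$ is nonzero
for some $i>0$. This holds in particular if $H_i(U_h)\to H_i(X)$ is nonzero,
and it prevents $U_h$ from being acyclic. The essential elements form a
$G\times\C^*$-stable set which is open in the classical topology. Indeed, for
$h'$ near $h$, the map $x\mapsto x/h'(x)$ moves a compact cycle in $\{h=1\}$
to a cycle in $\{h'=1\}$ homologous to it in $\widehat X$.

\begin{lemma}\label{l.tests}
In each of the following cases $h$ is essential.
\begin{itemize}
\item[(1)] A subdiagram variety $Y$ is a quadric of even dimension, and
$h|_Y\notin\sE_Y$.
\item[(2)] A subdiagram variety $Y$ is $\IG(2,2m)$ with $m\geq3$ or
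$\OG(2,2m+1)$ with $m\geq4$, and $h|_Y$ is not the restriction of a 2-form of
rank at most 2.
\item[(3)] $X$ is $\IG(\ell,2\ell)$, $\ell\geq 3$, or $G_2/P_2$, and the
subgroup ${\rm SL}_2\subset G$ of a long root has an orbit in $\widehat X$ on
which $h=1$.
\item[(4)] $X=F_4/P_3$, $Y=\IG(2,6)$ is given by the subdiagram
$\{\alpha_2,\alpha_3,\alpha_4\}$, and $h|_Y\notin\sE_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Here $Y\cap U_h$ is a smooth affine quadric. Its vanishing sphere has
self-intersection $\pm2$, so it is nonzero in $H_*(Y)\subset H_*(X)$.

(2) Represent $h|_Y$ by a 2-form $\eta$. In the orthogonal case
$\eta\wedge\eta\neq0$. The irreducible module $\wedge^4\C^{2m+1}$ is spanned
by isotropic 4-planes, so $\eta$ is nondegenerate on one of them, say $\Pi$.
The quadric ${\rm Gr}(2,\Pi)$ is a translate of a subdiagram variety, and (1)
applies.

In the symplectic case, let $\omega$ be the symplectic form. Then
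$\eta-c\omega$ has rank at least 4 for all $c\in\C$. The ${\rm SL}_2$-bundle of
frames of the tautological bundle over $Y\cap U_h$ is
$$F=\{(x,y): \omega(x,y)=0,\ \eta(x,y)=1\}.$$
Projection to $x$ makes $F$ an affine bundle over
$\C^{2m}\setminus\bigcup_c\ker(\eta-c\omega)$. This is the complement of
finitely many subspaces of codimension at least 4, so $F$ is 6-connected.
Hence the classifying map $Y\cap U_h\to B{\rm SL}_2$ is an isomorphism on
$H_4$. So the second Chern class of the tautological bundle of $Y$ is nonzero
on a 4-cycle in $Y\cap U_h$.

(3) The stabilizer of $v$ retracts to ${\rm SL}_\ell$, respectively to the
${\rm SL}_2$ of a short root. These subgroups have Dynkin index 2, respectively
3. Therefore $\widehat X$ is 2-connected, and
$H_3(\widehat X)=\pi_3(\widehat X)$ is the quotient $\Z/2$, respectively
$\Z/3$, of $\pi_3(G)=\Z$. The ${\rm SL}_2$ of a long root generates
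$\pi_3(G)$, so its orbit map generates $H_3(\widehat X)$.

(4) Write $\C^6=E_1\oplus E_2\oplus E_3$, where $E_j$ has symplectic basis
$e_j,f_j$. By (2), we may assume that $h|_Y=e_1^*\wedge f_1^*$. Let
$x=(e_1+ie_2)\wedge(f_1+if_2)\in\widehat Y$, and let $K={\rm Sp}(3)$ be the
compact symplectic group. The stabilizer $K_x$ is the product of the diagonal
${\rm Sp}(1)$ acting on $E_1\oplus E_2$ and the ${\rm Sp}(1)$ acting on $E_3$.
It lies in $K'={\rm Sp}(1)\times{\rm Sp}(2)$, which fixes $h|_Y$. Now
$\widehat Y$ retracts to $K\cdot x$, an $S^7$-bundle over
$K/K'={\mathbb H}\BP^2$. So $H_7(\widehat Y)$ is generated by the fiber
$K'\cdot x$, on which $h=1$. It remains to see that
$H_7(\widehat Y)\to H_7(\widehat X)$ is nonzero.

By the Gysin sequence, $H_7(\widehat X)$ is the cokernel of the hyperplane
section map $H_8(X)\to H_6(X)$, and likewise for $Y$. Label the Schubert
variety of $w$ by the coefficients of $\lambda-w\lambda$ in the simple roots.
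Those of dimension 3 are $a=[1110]$, $b=[0120]$ and $c=[0111]$. By Chevalley's
formula, those of dimension 4 have the hyperplane sections
$$\begin{array}{ll}
{[1120]}\mapsto a+b,\qquad & [1111]\mapsto a+c,\\
{[0122]}\mapsto 2b+c, & [0131]\mapsto b+2c.\end{array}$$
The Schubert varieties contained in $Y$ are those with first digit 0. Both
cokernels are therefore $\Z/3$, generated by $b$.
\end{proof}

We now prepare the algebraic part of the argument. Grade $\fg=\bigoplus\fg_k$
by the coefficient of $\alpha$. Let $G_0$ be the Levi subgroup with Lie algebra
$\fg_0$, and let $\fm=\bigoplus_{k<0}\fg_k$, which is generated by the
irreducible $\fg_0$-module $\fg_{-1}$. We have
$\Gamma=\bigoplus_{k\geq0}\Gamma_k$, where $\Gamma_k$ is dual to
$(\fg_{-1})^kv$. An element $f\in\Gamma_k$ is determined by the multilinear
form
$$t_f(x_1,\dots,x_k)=f(x_1\cdots x_kv),\qquad x_j\in\fg_{-1},$$
and $t_{x\cdot f}=-t_f(x,\cdot,\dots,\cdot)$ for $x\in\fg_{-1}$.

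The tangent space of $\sE$ at $h_0$ is $T=\fg\cdot h_0$. Its graded pieces are
$T_0=\Gamma_0$ and $T_k=\fg_k\cdot h_0$ for $k\geq1$. For $\xi\in\fg_k$ and
$y\in\fg_{-k}$, the number $(\xi\cdot h_0)(yv)=-\lambda([\xi,y])$ is a fixed
nonzero multiple of the Killing pairing of $\xi$ and $y$. So $T_k$ is dual to
$\fg_{-k}v$, and $T_1=\Gamma_1$. Similarly, for $\xi\in\fg_2$ the form of
$\xi\cdot h_0$ is proportional to the Killing pairing of $\xi$ with $[x,y]$.
The skew part of any $t_f$ with $f\in\Gamma_2$ is $\frac12f([x,y]v)$. Hence
\begin{equation}\label{e.two}
\Gamma_2=T_2\oplus\{f: t_f\mbox{ is symmetric}\},\qquad
T_2=\{f: t_f\mbox{ is skew}\}.
\end{equation}

\begin{lemma}\label{l.tangent}
Let $Z\subset\Gamma$ be a closed $G$-stable cone containing $h_0$. Its Zariski
tangent space $\sT$ at $h_0$ is a graded $(\fm\oplus\fg_0)$-submodule
containing $T$.
\begin{itemize}
\item[(1)] If $Z'\subset Z$ is an irreducible closed subset through $h_0$ with
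$\dim Z'\geq\dim\sT$, then $Z=Z'$.
\item[(2)] Suppose that $X$ is not a projective space. Let $d$ be the maximum
of $1-\langle\beta,\alpha^\vee\rangle$ over the simple roots
$\beta\neq\alpha$. If $\sT_k=T_k$ for all $k\leq d$, then $Z=\sE$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion holds because $\fm\oplus\fg_0$ stabilizes the line
$\C h_0$.

(1) Every irreducible component of $Z$ is a nonzero closed $G$-stable cone, so
it contains $h_0$. The hypothesis makes $Z$ smooth of dimension $\dim Z'$ at
$h_0$. So $Z'$ is the only component.

(2) We use two consequences of Kostant's theorem \cite{Ko}. First,
$H^1(\fm,\fg)$ vanishes in positive degrees when $X$ is not a projective space
(see \cite[Section 5]{Ya}). Second, the irreducible components of
$H^2(\fm,\C)$ correspond to the simple roots $\beta$ adjacent to $\alpha$, and
have degrees $1-\langle\beta,\alpha^\vee\rangle\leq d$.

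We have $T\cong\fg/\fs$, where $\fs=\fm\oplus[\fg_0,\fg_0]$. As an
$\fm$-module, $\fs$ has a filtration whose quotients are trivial modules of
degree at most 0. Hence $H^2(\fm,\fs)$ vanishes in degrees greater than $d$.
By the exact sequence
$$H^1(\fm,\fg)\longrightarrow H^1(\fm,T)\longrightarrow H^2(\fm,\fs),$$
so does $H^1(\fm,T)$.

Let $k>d$, assume $\sT_j=T_j$ for $j<k$, and take $f\in\sT_k$. Then
$x\mapsto x\cdot f$ is a cocycle $\fm\to T$ of degree $k$. So $f-f'$ is killed
by $\fm$ for some $f'\in T_k$. This gives $t_{f-f'}=0$ and $f\in T_k$. Thus
$\sT=T$, and (1) applies with $Z'=\sE$.
\end{proof}

For a set $\sY$ of subdiagram varieties, consider the closed $G$-stable cone
$$Z(\sY)=\{h\in\Gamma: (g\cdot h)|_Y\in\sE_Y\mbox{ for all }g\in G,\
Y\in\sY\}.$$
Whenever we use it, Lemma \ref{l.tests} shows that it contains all $h$ with
$U_h$ acyclic, and in particular $h_0$. Restriction to $Y\in\sY$ maps its
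tangent space $\sT_k$ into $T^Y_k$. By (\ref{e.two}) and $G_0$-invariance, if
$f\in\sT_2$ and $t_f$ is symmetric, then
\begin{equation}\label{e.vanish}
t_f\mbox{ vanishes on every $G_0$-translate of }\fg^Y_{-1},\quad Y\in\sY.
\end{equation}

\begin{proposition}\label{p.ADE}
The implication (\ref{e.goal}) holds when $G$ is of type $A$, $D$ or $E$.
\end{proposition}

\begin{proof}
We may assume that $X$ is not a projective space. Let $\sY$ consist of the
subdiagram varieties that are quadrics of even dimension. By Lemma
\ref{l.tests} (1), it suffices to prove $Z(\sY)=\sE$. Here $d=2$. By Lemma
\ref{l.tangent} and (\ref{e.two}), it suffices to show that the
$\fg_0$-module $I\subset\Sym^2\fg_{-1}^*$ of symmetric forms $t_f$,
$f\in\sT_2$, is zero.

Normalize the roots to have square length 2. Let $\Delta_k$ be the set of
roots of $\fg_k$, and for $\beta\in\Delta_1$ let $x_\beta\in\fg_{-1}$ be a
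root vector of $-\beta$. We claim that
\begin{equation}\label{e.pairs}
t(x_\beta,x_\gamma)=0\quad\mbox{for $t\in I$ and }(\beta,\gamma)\geq0.
\end{equation}
If $(\beta,\gamma)>0$, then $\lambda-\beta-\gamma$ is longer than $\lambda$,
so $x_\beta x_\gamma v=0$. Suppose that $(\beta,\gamma)=0$, and put
$\chi=2\lambda-\beta-\gamma$. Every root $\delta$ satisfies
$(\beta+\gamma,\delta)\leq2$. So $(\chi,\delta)\geq0$ for $\delta\in\Delta_k$
with $k\geq1$, and equality holds exactly on
$$\Sigma=\{\delta\in\Delta_1: (\beta+\gamma,\delta)=2\}.$$
After applying the Weyl group of $G_0$, we may assume that $\chi$ is dominant.
Take the connected component of $\alpha$ among the simple roots orthogonal to
$\chi$. It gives a subdiagram variety $Y$ for which $\fm^Y=\fg_{-1}^Y$ is
spanned by the $x_\delta$, $\delta\in\Sigma$. The involution
$\delta\mapsto\beta+\gamma-\delta$ of $\Sigma$ has no fixed point, so
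$\dim Y$ is even. The element $\beta^\vee+\gamma^\vee$ is the semisimple
element of an $\mathfrak{sl}_2$-triple in $\fg^Y$, and it acts on
$(\fg_{-1}^Y)^jv$ by $2-2j$. These spaces therefore have dimensions
$1,\dim Y,1$ for $j=0,1,2$, and vanish for $j>2$. So $Y$ is the closure of the
graph of a quadratic form, and $Y\in\sY$. Now (\ref{e.pairs}) follows from
(\ref{e.vanish}).

By (\ref{e.pairs}), all weights of $I$ lie in $\Delta_2$. An irreducible
summand of $I$ is then isomorphic to a summand of $\fg_2$. So if $I\neq0$,
there is a nonzero $G_0$-equivariant symmetric map
$b:\fg_{-1}\times\fg_{-1}\to\fg_{-2}$. Let $C\subset\BP\fg_{-1}$ be the closed
$G_0$-orbit. By the Bruhat decomposition, $C\times C$ has a dense orbit,
containing a pair $([x_\beta],[x_\gamma])$. Comparing weights, we get
$b(x_\beta,x_\gamma)=c\,[x_\beta,x_\gamma]$ for some $c\in\C$. Since $C$ spans
$\BP\fg_{-1}$, equivariance gives $b=c\,[\cdot,\cdot]$. So $b$ is both
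symmetric and skew, a contradiction.
\end{proof}

\begin{proposition}\label{p.LG}
The implication (\ref{e.goal}) holds for $\IG(\ell,2\ell)$, $\ell\geq3$, and
for $G_2/P_2$.
\end{proposition}

\begin{proof}
For $\IG(\ell,2\ell)$, let $Y=\IG(2,4)$ be the three-dimensional quadric given
by $\{\alpha_{\ell-1},\alpha_\ell\}$. An element of
$\Gamma_Y\setminus\sE_Y$ is conjugate to a vector of weight zero, which is
fixed by the ${\rm SL}_2$ of a long root. By Lemma \ref{l.tests} (3), it
suffices to prove $Z(\{Y\})=\sE$. We have $\fg_{-1}=\Sym^2\C^\ell$ and
$\fg_{-2}=0$. By (\ref{e.vanish}), $t_f(a^2,b^2)=0$ for all $a,b\in\C^\ell$
and $f\in\sT_2$. So $\sT_2=0$, and Lemma \ref{l.tangent} applies.

For $G_2/P_2$ we have $\Gamma=\fg$. A short root vector is fixed by the
${\rm SL}_2$ of the orthogonal long root, so it is essential. By openness, it
suffices to show that $\overline{\C^*G\cdot h}$ contains a short root vector
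whenever $h\notin\sE$. The nilpotent orbits have dimensions $0,6,8,10,12$ and
are linearly ordered by closure. The first two make up $\sE$, and the third is
the orbit of a short root vector. This settles the case of nilpotent $h$.
Otherwise $\overline{\C^*G\cdot h}$ has dimension at least 11, and its
nilpotent elements are cut out by one homogeneous invariant. So it contains a
nilpotent orbit of dimension at least 10.
\end{proof}

\begin{proposition}\label{p.isotropic}
The implication (\ref{e.goal}) holds for $\IG(k,2\ell)$ with
$2\leq k\leq\ell-1$, and for $\OG(k,2\ell+1)$ with $2\leq k\leq\ell-2$.
\end{proposition}

\begin{proof}
Let $(E,\omega)$ be the underlying symplectic or orthogonal space, and let
$\sD\subset\Gamma$ be the image of the cone of decomposable elements of
$\wedge^kE^*$. In the orthogonal case $\Gamma=\wedge^kE^*$. In the symplectic
case $\Gamma=\wedge^kE^*/(\omega\wedge\wedge^{k-2}E^*)$, and no nonzero
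decomposable form maps to zero. Indeed,
$\omega\wedge\eta=\theta_1\wedge\dots\wedge\theta_k$ would give
$\theta_j\wedge\eta=0$ for all $j$, because multiplication by $\omega$ is
injective in degree $k-1$, and this forces $\eta=0$. So $\sD$ is closed and
irreducible of dimension $1+k(\dim E-k)$.

We first show that $h\in\sD$ when $U_h$ is acyclic. Let $Y$ be given by
$\{\alpha_{k-1},\dots,\alpha_\ell\}$. It is a Grassmannian of isotropic
2-planes as in Lemma \ref{l.tests} (2). Hence $h$ lies in
$$Z=\{h'\in\Gamma: (g\cdot h')|_Y\in\sD_Y\mbox{ for all }g\in G\}
\ \supset\ \sD.$$
Let $\sT$ be the tangent space of $Z$ at $h_0$.

Write $E=W\oplus B\oplus A$, where $W$ is the base point, $A\cong W^*$ is
isotropic and $B=(W\oplus A)^\perp$. Then $\fg_{-1}=A\otimes B$. The element
$a\otimes b$ sends $w\in W$ to $a(w)b$ and $b'\in B$ to $\pm\omega(b,b')a$.
In particular, $a\otimes b$ and $a'\otimes b'$ commute when
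$\omega(b,b')=0$. The translates of $\fg_{-1}^Y$ are the spaces
$A'\otimes B$ with $\dim A'=2$.

Away from the origin, $\sD_Y$ is an isomorphic image of the cone of 2-forms of
rank 2. In the symplectic case, this is because the center of projection has
rank at least 6. So if $h_0|_Y=\theta_1\wedge\theta_2$, the tangent space of
$\sD_Y$ there is spanned by the forms $\theta_j\wedge\theta$. It has no part
of degree at least 3. By the formulas above, its elements of degree 2 have
forms of the shape $\tau(a,a')\omega(b,b')$. It follows that every
$f\in\sT_2$ satisfies
$$t_f(a\otimes b,a'\otimes b')=\tau(a,a')\,\omega(b,b')$$
for a bilinear form $\tau$ on $A$. Thus $\dim\sT_2\leq k^2$.

Let $f\in\sT_3$. Since $\fg_{-1}\cdot f\subset\sT_2$, we can write
$$t_f(a_1\otimes b_1,a_2\otimes b_2,a_3\otimes b_3)
=\tau(a_1,a_2,a_3;b_1)\,\omega(b_2,b_3).$$
As $t_f$ vanishes on each $A'\otimes B$, the form $\tau$ is alternating in
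$a_1,a_2,a_3$. If $b_1=b_2=b$ is isotropic, the first two arguments commute,
so $\tau(\cdot\,;b)$ is also symmetric in $a_1,a_2$. Hence
$\tau(\cdot\,;b)=0$. Isotropic vectors span $B$, so $f=0$. Thus $\sT_3=0$, and
then $\sT_j=0$ for all $j\geq3$. We obtain
$$\dim\sT\leq1+k\dim B+k^2=\dim\sD,$$
and $Z=\sD$ by Lemma \ref{l.tangent} (1).

By Witt's theorem, every $k$-plane in $E^*$ is conjugate to one spanned by
weight vectors. So we may assume that $h$ is a weight vector, and the maximal
torus acts on $U_h$. Since $U_h$ has Euler characteristic 1, it contains a
fixed point. The weight of $h$ is therefore conjugate to $-\lambda$, and $h$
is extremal.
\end{proof}

\begin{proposition}\label{p.F43}
The implication (\ref{e.goal}) holds for $F_4/P_3$.
\end{proposition}

\begin{proof}
Let $Y_1=\IG(2,6)$ be as in Lemma \ref{l.tests} (4), and let $Y_2$ be the
six-dimensional quadric given by $\{\alpha_1,\alpha_2,\alpha_3\}$. By Lemma
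\ref{l.tests}, it suffices to prove $Z(\{Y_1,Y_2\})=\sE$. Here $d=3$ and
$$\fg_{-1}=A\otimes B,\quad\fg_{-2}=\wedge^2A\otimes\Sym^2B,\quad
\dim A=3,\quad\dim B=2.$$
The translates of $\fg_{-1}^{Y_1}$ are the spaces $A'\otimes B$ with
$\dim A'=2$. So $\sT_2=T_2$ by (\ref{e.vanish}).

Let $f\in\sT_3$. After subtracting an element of $T_3$, we may assume that
$f(\fg_{-3}v)=0$. Since $\fg_{-1}\cdot f\subset T_2$, the form $t=t_f$ depends
on its last two arguments only through their bracket. Therefore
$$0=f([x,[y,z]]v)=2t(x,y,z)-t(y,z,x)-t(z,x,y).$$
So $t$ is cyclically invariant, hence alternating, and it depends on any two
arguments only through their bracket. This means
$t\in\wedge^3A^*\otimes\Sym^3B^*$. Since $T_3^{Y_2}=0$, the form $t$ vanishes
on all translates $A\otimes b$ of $\fg_{-1}^{Y_2}$. Hence $t=0$. Thus
$\sT_3=T_3$, and Lemma \ref{l.tangent} applies.
\end{proof}

For the remaining cases we use Smith theory \cite[Chapter III]{Br}. On a smooth
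acyclic variety, the fixed set of a finite $p$-group has the mod $p$ homology
of a point. In particular, it is nonempty, connected and rationally acyclic.
The fixed set of an algebraic torus is acyclic, since for every prime $p$ it
is the fixed set of a finite $p$-subgroup.

\begin{proposition}\label{p.F44}
The implication (\ref{e.goal}) holds for $F_4/P_4$.
\end{proposition}

\begin{proof}
Here $V\cong\Gamma$ is the space of traceless Hermitian $3\times3$ matrices
over the complex octonions. Two such matrices with the same characteristic
and minimal polynomials are $F_4$-conjugate \cite[Chapter IX, Theorem 10]{Ja}.
Every complex matrix is similar to a symmetric one. So we may assume that $h$
lies in the subspace $V'$ of matrices over a quaternion subalgebra. This
subspace is the weight zero space of a one-parameter subgroup
$\C^*\subset G_2$, and $X\cap\BP V'=\IG(2,6)$. The fixed set of $\C^*$ in
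$U_h$ is $U_h\cap\IG(2,6)$, so the latter is acyclic. By Proposition
\ref{p.isotropic}, $[h]\in\IG(2,6)\subset X$. So $h$ is extremal.
\end{proof}

The next statement treats the two adjoint varieties $F_4/P_1$ and
$\OG(2,7)=B_3/P_2$ together. For these we identify $V$ and $\Gamma$ with
$\fg$.

\begin{proposition}\label{p.adjoint}
The implication (\ref{e.goal}) holds for $F_4/P_1$. For $\OG(2,7)$, the
non-extremal elements $h$ with $U_h$ acyclic form at most one $G$-orbit.
\end{proposition}

\begin{proof}
Let $S$ be a closed subgroup of a maximal torus, and suppose that $S$ fixes
$h$. Since $h$ is orthogonal to the nontrivial weight spaces of $S$, we have
$U_h^S=U_h\cap\BP\fg^S$. Each component of $X\cap\BP\fg^S$ is homogeneous
under the connected centralizer of $S$ and contains a torus fixed point. So
$X\cap\BP\fg^S$ is the disjoint union of the adjoint varieties of the simple
factors of $\fg^S$ that contain long roots of $\fg$.

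Assume that $U_h$ is acyclic, and take for $S$ a maximal torus of the
centralizer of $h$. Then $\fg^S$ is a Levi subalgebra. The semisimple part of
$h$ is central in it, and the nilpotent part is distinguished in it. The only
long simple roots are the adjacent roots $\alpha_1,\alpha_2$, and $U_h^S$ is
nonempty. So exactly one simple factor $\fl$ of $\fg^S$ contains long roots.
Let $X'$ be its adjoint variety and $e$ the component of $h$ in $\fl$. Then
$e$ is a distinguished nilpotent element of $\fl$, and
$U'=X'\setminus e^\perp$ is acyclic. We claim that $\fl=\mathfrak{sl}_2$.

If $\fl$ has type $C_2$ or $C_3$, then $U'$ is the complement of a quadric in
a projective space. The quadric has rank at least 2 because $e$ is
distinguished, so $H_1(U')\neq0$.

Suppose that $\fl$ has type $A_2$, $B_3$ or $F_4$. Let $\fl=\bigoplus\fl(j)$
be a Jacobson--Morozov grading, so that $e$ lies in the dense
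$\fl(0)$-orbit of $\fl(2)$. The corresponding $\C^*$ acts on $U'$ with fixed
set $U'\cap\BP\fl(-2)$. The distinguished classes are the regular ones and,
in type $F_4$, those with weighted diagrams $2202$, $0202$ and $0200$
\cite[Chapter 8]{CM}. In the regular cases and for $2202$, the roots
$-\alpha_1$ and $-\alpha_2$ lie in different irreducible summands of
$\fl(-2)$. They give two components of $X'\cap\BP\fl(-2)$, both meeting $U'$.
So the fixed set is disconnected. For $0202$ and $0200$, the component given
by $-\alpha_2$ is $\BP^1\times\BP^1$, respectively $\BP^1\times\BP^2$. The
hyperplane $e^\perp$ is general, so it cuts out an irreducible divisor, whose
complement has $H^2\neq0$. Every case contradicts Smith theory, and the claim
follows.

After conjugation, we now have $h=e_\beta+h'$, where $e_\beta$ is a root
vector of a long root $\beta$ and $h'$ centralizes the $\mathfrak{sl}_2$ of
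$\beta$. The involution $\sigma=\beta^\vee(-1)$ fixes $h$. Since $U_h^\sigma$
is connected, $h'$ has zero component in every other simple factor of
$\fg^\sigma$ containing long roots. In type $F_4$ we have
$\fg^\sigma=\mathfrak{sl}_2\oplus\mathfrak{sp}_6$. So $h'=0$, and $h$ is
extremal.

In type $B_3$ we have $\fg^\sigma=\mathfrak{so}_4\oplus\mathfrak{so}_3$, so
$h'\in\mathfrak{so}_3$. Suppose that $h'$ is nonzero and semisimple. Then $h$
lies in a subalgebra $\mathfrak{so}_6\cong\mathfrak{sl}_4$, which is the fixed
subalgebra of an involution. As a $4\times4$ matrix, $h$ has eigenvalues
$a,a,-a,-a$ with $a\neq0$, so it does not have rank 1 modulo scalars. It
therefore cuts out an irreducible divisor on the adjoint variety
$\BP T^*(\BP^3)$, which has Picard number 2. The complement is not rationally
acyclic, a contradiction. So $h'$ is nilpotent. The nonzero nilpotent elements
of $\mathfrak{so}_3$ are conjugate under ${\rm SO}_3$, which fixes $e_\beta$.
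\end{proof}

\begin{proof}[Proof of Theorem \ref{t.unique}]
We have to check (\ref{e.goal}). It is trivial for a projective space. It holds
for a quadric, because the complement of a smooth hyperplane section is
homotopy equivalent to a sphere. Proposition \ref{p.ADE} covers types $A$, $D$
and $E$. Propositions \ref{p.LG} and \ref{p.isotropic} cover the remaining
varieties of types $B$, $C$ and $G_2$, except $\OG(\ell-1,2\ell+1)$ with
$\ell\geq3$. Propositions \ref{p.F43}, \ref{p.F44} and \ref{p.adjoint} cover
type $F_4$, except $F_4/P_2$.

By Hartogs' theorem, the complement of a C-structure is a hypersurface. So
every C-structure is a big cell, and all big cells are conjugate.
\end{proof}

\section{Proof of Theorem \ref{t.moduli}}

Let $G={\rm Spin}_{2\ell+1}$ and $X=\OG(\ell-1,2\ell+1)$, with $\ell\geq3$.
Let $M=\OG(\ell,2\ell+1)$ be embedded by the spin module ${\mathbb S}$, and
let $o\in{\mathbb S}$ be a highest weight vector. Its weight is
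$\varpi_\ell=\frac12\sum\varepsilon_i$. For $I\subset\{1,\dots,\ell\}$, let
$s_I\in{\mathbb S}^*$ be a coordinate on the weight space of
$\varpi_\ell-\sum_{i\in I}\varepsilon_i$, with $s_\emptyset(o)=1$.

The open set $\{s_\emptyset\neq0\}\subset M$ is a free orbit of the unipotent
group $N$ with Lie algebra $A\oplus\wedge^2A$. Here $A$ has a basis of root
vectors $\xi_1,\dots,\xi_\ell$ for the roots
$-\varepsilon_1,\dots,-\varepsilon_\ell$. We normalize
$s_{\{1\}}(\xi_1o)=1$. An element $s\in{\mathbb S}^*$ defines the function
$f_s(x)=s(xo)$ on $N$. Viewing $\xi\in A$ as a left invariant vector field, we
have $(\xi f_s)(x)=s(x\xi o)$.

For $W\in X$, the maximal isotropic subspaces containing $W$ form a line
$\Lambda_W\subset M$. Those passing through $[xo]$ are the lines spanned by
$xo$ and $x\xi o$, for $[\xi]\in\BP A$. Evaluating $s_\emptyset\wedge s$ on
the planes underlying the lines $\Lambda_W$ gives a section of the line bundle
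on $X$ of weight $2\varpi_\ell-\varepsilon_\ell=\lambda$. We denote this
element of $\Gamma$ by $h(s)$.

\begin{proposition}\label{p.cells}
Let $R$ be the span of the $s_I$ with
$\emptyset\neq I\subset\{2,\dots,\ell\}$. For $u\in R$, put
$h_u=h(s_{\{1\}}+u)$. Then $U_{h_u}$ is biregular to affine space, and
distinct $u$ give distinct open sets. Not all $h_u$ are extremal.
\end{proposition}

\begin{proof}
For any $s$, the point $W$ lies in $U_{h(s)}$ exactly when $\Lambda_W$ meets
$N\cdot[o]$ and $f_s$ is a nonconstant affine function on the intersection.
Such a line contains a unique zero of $f_s$. Hence
\begin{equation}\label{e.chart}
U_{h(s)}\cong\{(x,\xi)\in N\times A: f_s(x)=0,\ (\xi f_s)(x)=1\}.
\end{equation}
Now let $s=s_{\{1\}}+u$. All weights occurring in $x\xi_1o$ have
$\varepsilon_1$-coefficient $-\frac12$, so $u(x\xi_1o)=0$. Also
$s_{\{1\}}(x\xi_1o)=1$. Thus $\xi_1f_s=1$, that is,
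$$f_s(x\exp(t\xi_1))=f_s(x)+t.$$
So $\{f_s=0\}$ is biregular to the affine space $N/\exp(\C\xi_1)$. The second
equation in (\ref{e.chart}) expresses the $\xi_1$-coordinate of $\xi$ in terms
of $x$ and the other coordinates. Hence
$U_{h_u}\cong\{f_s=0\}\times\C^{\ell-1}$ is an affine space.

If $h(s)=0$, then $f_s$ is killed by $A$, which generates the Lie algebra of
$N$. So $f_s$ is constant and $s\in\C s_\emptyset$. It follows that no two of
the $h_u$ are proportional, so their zero divisors are distinct. It also
follows that $h(s_{\{2,3\}})\neq0$. The weight of this vector has only
$\ell-2$ nonzero coordinates, so it is not in $\sE$. It is the limit of
$c^{-1}h_u$ for $u=cs_{\{2,3\}}$ as $c\to\infty$. Since $\sE$ is closed, these
$h_u$ are not extremal for large $c$.
\end{proof}

\begin{lemma}\label{l.extend}
Let $Y$ be a subdiagram variety of a rational homogeneous space $X$ of Picard
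number 1. Suppose that $U_h\subset Y$ is biregular to affine space for some
non-extremal $h\in\Gamma_Y$. Then $X$ has a non-extremal section with the same
property.
\end{lemma}

\begin{proof}
Choose a dominant one-parameter subgroup which is orthogonal exactly to the
simple roots of the subdiagram. Then $V_Y$ is its top weight space in $V$. Let
$p:V\to V_Y$ be the projection. By \cite{BB}, the map
$p:\{x\in X: p(x)\neq0\}\to Y$ is a Zariski locally trivial fibration in affine
spaces. Its restriction over $U_h$ is a vector bundle by \cite{BCW}, and is
trivial by the Quillen--Suslin theorem. So $U_{h\circ p}=p^{-1}(U_h)$ is an
affine space. The closed $G$-orbit in $\BP\Gamma$ meets the bottom weight space
$\BP\Gamma_Y$ in the closed $G_Y$-orbit. So $h\circ p$ is not extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.moduli}]
Proposition \ref{p.cells} gives (i) for $\OG(\ell-1,2\ell+1)$. The subdiagram
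$\{\alpha_1,\alpha_2,\alpha_3\}$ gives $\OG(2,7)\subset F_4/P_2$, so Lemma
\ref{l.extend} gives (i) for $F_4/P_2$. Part (ii) follows from (i) and
Proposition \ref{p.adjoint}.

For (iii), take the family $U_{h_u}$, $u\in R$, where
$\dim R=2^{\ell-1}-1$. The map $u\mapsto[h_u]$ embeds $R$ in $\BP\Gamma$. Each
isomorphism class lies in one orbit of ${\rm Aut}(X)={\rm SO}_{2\ell+1}$, a
group of dimension $\ell(2\ell+1)$. This is less than $\dim R$ when
$\ell\geq9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c}]
Only the case of Picard number at least 2 remains. Choose a homogeneous
fibration $X\to X_1$ whose fiber $F$ has Picard number 1. Over a big cell
$\C^m\subset X_1$, $m\geq1$, it is the product $\C^m\times F$. The root
subgroup of the marked simple root of $F$ moves the extremal section $h_0$ of
$F$ along an affine line $\{h_0+ch_1: c\in\C\}$. So for every $r\geq1$, the set
$$\{(z,y)\in\C^m\times F: h_0(y)+z_1^r\,h_1(y)\neq0\}$$
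is biregular to $\C^m\times U_{h_0}$, and is a C-structure on $X$. For general
$y$, its boundary meets the curve $\{(z_1,0,\dots,0)\}\times\{y\}$ in $r$
points. These boundaries therefore have unbounded anticanonical degree, and
they fall into infinitely many isomorphism classes.
\end{proof}

\begin{thebibliography}{KPRS}

\bibitem[BCW]{BCW} H. Bass, E. H. Connell and D. L. Wright, Locally polynomial
algebras are symmetric algebras, Invent. Math. 38 (1977).

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, Some theorems on actions of
algebraic groups, Ann. of Math. 98 (1973).

\bibitem[Br]{Br} G. E. Bredon, {\em Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem[CDP]{CDP} I. Cardinali, B. De Bruyn and A. Pasini, Locally singular
hyperplanes in thick dual polar spaces of rank 4, J. Combin. Theory Ser. A 113
(2006).

\bibitem[Ch]{Ch} D. Cheong, Equivariant compactifications of a nilpotent group
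by $G/P$, Transform. Groups 22 (2017).

\bibitem[CM]{CM} D. H. Collingwood and W. M. McGovern, {\em Nilpotent orbits
in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[De]{De} M. Demazure, Automorphismes et d\'eformations des
vari\'et\'es de Borel, Invent. Math. 39 (1977).

\bibitem[FH]{FH} B. Fu and J.-M. Hwang, Uniqueness of equivariant
compactifications of $\C^n$ by a Fano manifold of Picard number 1, Math. Res.
Lett. 21 (2014).

\bibitem[Fu]{Fu} M. Furushima, The complete classification of
compactifications of $\C^3$ which are projective manifolds with the second
Betti number one, Math. Ann. 297 (1993).

\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, Geometry of equivariant
compactifications of ${\mathbb G}_a^n$, Internat. Math. Res. Notices (1999).

\bibitem[Hi]{Hi} F. Hirzebruch, Some problems on differentiable and complex
manifolds, Ann. of Math. 60 (1954).

\bibitem[Ja]{Ja} N. Jacobson, {\em Structure and representations of Jordan
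algebras}, Amer. Math. Soc., 1968.

\bibitem[KPRS]{KPRS} A. Kasman, K. Pedings, A. Reiszl and T. Shiota,
Universality of rank 6 Pl\"ucker relations and Grassmann cone preserving maps,
Proc. Amer. Math. Soc. 136 (2008).

\bibitem[Ko]{Ko} B. Kostant, Lie algebra cohomology and the generalized
Borel--Weil theorem, Ann. of Math. 74 (1961).

\bibitem[LZ]{LZ} C. Li and Z. Zhou, K\"ahler compactification of $\C^n$ and
Reeb dynamics, preprint, 2024.

\bibitem[PP]{PP} B. Pasquier and N. Perrin, Local rigidity of quasi-regular
varieties, Math. Z. 265 (2010).

\bibitem[ST]{ST} T. Seynnaeve and N. Tairi, Universal equations for maximal
isotropic Grassmannians, arXiv:2111.13170.

\bibitem[Ya]{Ya} K. Yamaguchi, Differential systems associated with simple
graded Lie algebras, Adv. Stud. Pure Math. 22 (1993).

\end{thebibliography}
\end{document}
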